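\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{mainquestion*}{Main Question}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\restr}{{\upharpoonright}}

\title{Models of set theory as fixed points of the jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask what a presentation of a countable model of set theory can compute up to isomorphism. We show that set forcing never loses information: the $\Delta_0$-diagram of any presentation of a forcing extension $M[G]$ of a model of $\ZFC$ computes the $\Delta_0$-diagram of a presentation of $M$. Under reflection much more is true. If an $\omega$-model of $\ZF$ is the union of its elementary rank-initial segments, then the atomic diagram of any presentation computes the $\Sigma_n$-diagram of another, for each $n$, and it computes a copy of every definable inner model. For models of the form $V_\kappa$ with $\kappa$ inaccessible, it computes the full elementary diagram of a copy. All these models are therefore fixed points of the jump of structures. We obtain a well-founded fixed point from $\omega+1$ iterations of the power set, where Montalb\'an showed that finitely many do not suffice. Finally, if there is a worldly cardinal, then no analytic or co-analytic procedure produces forcing extensions in an isomorphism-invariant way. The first and last results answer questions of Hamkins, Miller and Williams.
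\end{abstract}

\maketitle

\section{Introduction}

Hamkins, Miller and Williams \cite{HMW} measured the effective content of forcing by determining which diagram of a model $M$ suffices to compute which diagram of an extension $M[G]$. Their results are arranged in levels, from the atomic diagram through the $\Delta_0$- and $\Sigma_n$-diagrams to the elementary diagram. Within a fixed presentation these levels can be far apart. In computable structure theory, however, a computation is allowed to deliver any isomorphic copy of the structure we want.

\begin{mainquestion*}
Given a presentation of a countable model of set theory, which of its grounds, inner models and diagrams can we compute up to isomorphism?
\end{mainquestion*}

The case of grounds was left open in \cite[Section 5]{HMW}. The algebraic closure of a field can be much simpler than the field, and the authors asked whether $M[G]$ can in the same way have a presentation that computes no presentation of $M$. It cannot.

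\begin{maintheorem}[Grounds are computable]\label{Main.Grounds}
Let $M$ be a countable model of $\ZFC$ and let $M[G]$ be a set-forcing extension. The $\Delta_0$-diagram of any presentation of $M[G]$ computes the $\Delta_0$-diagram of some presentation of $M$.
\end{maintheorem}

This is an effective counterpart of the ground model definability theorem of Laver \cite{Lav07} and Woodin \cite{Woo11}. We prove it in Section~\ref{Section.Grounds}, where we also show that $M$ need not be $\Sigma_1$-definable in $M[G]$, and that the theorem fails for class forcing. The proof guesses at the initial segments of $M$ and uses L\'evy reflection to repair the wrong guesses. Our principal result is that stronger reflection repairs far worse mistakes, to the point that the levels of diagrams collapse.

Write $\Sp(N)$ for the set of Turing degrees that compute the atomic diagram of some presentation of $N$.

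\begin{maintheorem}[Reflection collapses the diagrams]\label{Main.Collapse}
Let $N$ be a countable $\omega$-model of $\ZF$ in which the ordinals $\theta$ with $V_\theta^N\prec N$ are cofinal. Let $X$ be the atomic diagram of any presentation of $\langle N,\in^N\rangle$.
\begin{enumerate}
\item For each $n$, the oracle $X$ computes the $\Sigma_n$-diagram of a presentation of $N$. The same is true with any definable inner model in place of $N$, such as $\mathrm{HOD}^N$.
\item $N$ is a fixed point of the jump: $\Sp(N)=\{\mathbf d' : \mathbf d\in\Sp(N)\}$.
\item If $N=V_\kappa^H$, where $\kappa$ is inaccessible in a countable transitive model $H$ of $\ZFC^-$, then $X$ computes the full elementary diagram of a presentation of $N$.
\end{enumerate}
\end{maintheorem}

These statements are proved in Sections~\ref{Section.Reflective} and~\ref{Section.Jump}, using a copying lemma from Section~\ref{Section.Chains}. Some hypothesis is needed, since they fail for every pointwise definable $\omega$-model (Theorem~\ref{Theorem.Pointwise}).

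That the equation in statement (2) has any solution is a theorem of Montalb\'an \cite{Mon13}, who used $0^\sharp$, and independently of Puzarenko \cite{Puz11}, who worked in $\ZFC$. Their examples are specially constructed ill-founded models, and Puzarenko's argument iterates the power set through the computable ordinals; see the discussion in \cite{Mon21}. Those examples effectively interpret their own jumps, a stronger property which we do not claim for ours. Montalb\'an also proved that higher-order arithmetic, which provides every finite iterate of the power set, cannot show that the equation has a solution. Main Theorem~\ref{Main.Collapse} shows that ordinary transitive models of set theory are solutions, and our method comes within one power set of the lower bound: $\omega+1$ iterations suffice (Theorem~\ref{Theorem.PowerSets}).

In Section~\ref{Section.Multiverse} we turn from grounds to extensions. For a model that is a rank-initial segment of a larger transitive model, the grounds are the only members of the generic multiverse that every presentation computes. A similar argument answers the closing question of \cite{HMW}, under a mild large cardinal assumption.

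\begin{maintheorem}[No co-analytic functoriality]\label{Main.Functor}
If there is a worldly cardinal, then no function with analytic or co-analytic graph assigns generic filters to presentations of models of $\ZFC$ in such a way that isomorphic inputs yield isomorphic extensions. This remains so for transitive models and Cohen forcing.
\end{maintheorem}

Let us fix some conventions. A \emph{presentation} of a structure is an isomorphic copy with domain $\omega$. The classes $\Delta_0$ and $\Sigma_n$ refer to the L\'evy hierarchy, and $\Sigma^0_n$ to the arithmetical hierarchy. For $n\geq 1$, a relation that is $\Sigma_n$-definable with parameters is $\Sigma^0_n$ relative to the $\Delta_0$-diagram. The theory $\ZF^-$ omits the power set axiom and includes collection, and $\ZFC^-$ adds the well-ordering principle. We identify an element of a model $N$ with the set of its $\in^N$-members. Our reductions may use finitely many elements of the given presentation as parameters.

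\section{Grounds are computable}\label{Section.Grounds}

We use ground model definability in the local form due to Hamkins and Reitz; see \cite{Rei07} and \cite{FHR15}. If $W$ is a ground of $V$, both satisfying $\ZFC$, then there are a cardinal $\delta$, a parameter $r$ and a $\Delta_1$ formula $\chi$ with the following property. For every sufficiently large $\beth$-fixed point $\theta$ of cofinality greater than $\delta$, the set $W\cap V_\theta$ is the unique $A\subseteq V_\theta$ such that $\chi(V_\theta,A,r)$. It is $\Pi_1$ to say that $Y=V_\theta$ for such a $\theta$, so both $x\in W$ and $x\notin W$ are $\Sigma_2$. Main Theorem~\ref{Main.Grounds} is therefore a special case of the next result, in which the model may be $\omega$-nonstandard.

\begin{theorem}\label{Theorem.Delta2}
Let $N$ be a countable model of $\ZFC$, and let $W$ be an inner model of $\ZFC$ that is $\Delta_2$-definable in $N$ with parameters. The $\Delta_0$-diagram of any presentation of $N$ computes the $\Delta_0$-diagram of a presentation of $W$.
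\end{theorem}

\begin{proof}
Let $X$ be the given diagram. Write $A\sqsubseteq A'$ if $N$ satisfies that $A$ and $A'$ are transitive and $A\prec_{\Sigma_1}A'$. This relation is $\Delta_1$, and hence $X$-computable. Call $A$ a \emph{layer} if $A=W\cap V_\theta$ for some $\beth$-fixed point $\theta$ of $N$. Such a $\theta$ is also a $\beth$-fixed point of $W$, so $A=H_\theta^W$. By L\'evy reflection in $W$, any layers $A\subseteq A'$ satisfy $A\sqsubseteq A'$.

Being a layer is $\Sigma_2$. Thus $X'$ computes a chain of layers $A_0\sqsubseteq A_1\sqsubseteq\cdots$ in which $A_{i+1}$ contains the rank of the $i$th element of $N$. The union of this chain is $W$. By the limit lemma there are $X$-computable approximations $A_{i,s}$ converging to $A_i$, and we may assume that $A_{0,s}=A_0$ for all $s$.

We enumerate a diagram in stages. At the end of stage $s$ we will have
\begin{itemize}
\item sets $A_0=B_0\sqsubseteq B_1\sqsubseteq\cdots\sqsubseteq B_k$;
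\item injective tuples $\bar b_0,\dots,\bar b_k$, each an initial segment of the next, with $\bar b_i$ drawn from $B_i$;
\item a finite set $D_s$ of $\Delta_0$ formulas true of the last tuple $\bar b_k$.
\end{itemize}
We start with $k=0$ and with $\bar b_0$ and $D_0$ empty. Stage $s+1$ has three steps.

\emph{Retreat.} Let $i\leq k$ be largest such that $B_j=A_{j,s}$ for all $j\leq i$. Suppose that $i<k$. The assertion that $\bar b_i$ extends to an injective tuple of length $|\bar b_k|$ satisfying $D_s$ is $\Sigma_1$ and true in $B_k$, so it is true in $B_i$. Search for such a tuple in $B_i$, make it the new $\bar b_i$, and discard $B_j$ and $\bar b_j$ for $j>i$.

\emph{Advance.} If $B_i\sqsubseteq A_{i+1,s}$, put $B_{i+1}=A_{i+1,s}$. Let $\bar b_{i+1}$ be $\bar b_i$ followed by those members of $B_{i+1}$ that are among the numbers $0,\dots,i$ and are not yet listed.

\emph{Commit.} Consider each of the first $s$ many $\Delta_0$ formulas whose free variables refer to positions in the last tuple. Add to $D_s$ either the formula or its negation, whichever is true of that tuple. The result is $D_{s+1}$.

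Once the approximations to $A_0,\dots,A_{i+1}$ have settled, the construction reaches a stage at which $B_j=A_j$ for all $j\leq i+1$. From then on $\bar b_i$ never changes. The final values of the $\bar b_i$ form an increasing sequence whose union is an injection $f$ into $W$. It is onto, since each element of $W$ lies in $A_{i+1}$ for all large $i$. So $f$ is a bijection from $\omega$ to $W$.

A formula in $D=\bigcup_sD_s$ is true of the last tuple at every stage after it appears, and these tuples converge pointwise to $f$. Hence it is true under $f$, in $N$ and therefore in $W$. Every $\Delta_0$ formula is eventually decided, so $D$ is the $\Delta_0$-diagram of the presentation of $W$ induced by $f$. Being complete and $X$-c.e., it is $X$-computable.
\end{proof}

The argument resembles the finite-injury proofs of strong jump inversion in \cite{CFH18}. It would be unnecessary if one could simply enumerate the elements of $M$ inside $M[G]$. The next proposition shows that no $\Sigma_1$ formula does so in general, and also that the restriction to set forcing is essential.

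\begin{proposition}\label{Proposition.Sharp}
Suppose that there is a countable transitive model of $\ZFC$.
\begin{enumerate}
\item There are such a model $M$ and a Cohen real $c$ over $M$ for which $M$ is not $\Sigma_1$-definable with parameters in $M[c]$.
\item There are such a model $M$, an extension of $M$ by definable class forcing, and a presentation of this extension whose elementary diagram computes no presentation of $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work over a countable transitive model of $V=L$, which we denote by $L$. Let $G$ be generic for the Easton product $\PP$ of the posets $\Add(\kappa,1)$ over all double successor cardinals $\kappa$.

(1) Let $M=L[G]$, and let $c$ be Cohen over $M$. Suppose that $\varphi$ is $\Sigma_1$ and that $\varphi(x,r)$ holds in $M[c]$ for all $x\in M$. We find some $x\notin M$ for which it holds.

Take a successor cardinal $\mu$ so large that $r$ has a name $\dot r$ of hereditary size at most $\mu$ for the poset $\RR=\PP_{\leq\mu}\times\Add(\omega,1)$. This poset has size at most $\mu$; let $g$ be its generic filter. Put $\kappa=\mu^+$ and $\QQ=\Add(\kappa,1)^L$. The rest of $\PP$ adds no subsets of $\kappa$, so by L\'evy reflection $\varphi(G_\kappa,r)$ holds in $L[g][G_\kappa]$. Let $(q,p)\in g\times G_\kappa$ force this.

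In $L$, choose an increasing sequence of models $Z_n\prec L_{\kappa^{++}}$ of size $\mu$, with $Z_n\in Z_{n+1}$, such that $Z_0$ includes $\mu$ and contains $\RR$, $\QQ$, $\dot r$, $q$ and $p$. Since $\QQ$ is ${\leq}\mu$-closed, we can choose in $L$ conditions $p_s\in\QQ\cap Z_{|s|+1}$ below $p$, for $s\in2^{<\omega}$, such that $p_s$ lies in every dense open set belonging to $Z_{|s|}$, and $p_{s0}$ and $p_{s1}$ are incompatible extensions of $p_s$. Let $x=\bigcup_np_{c\restr n}$. Then $x\notin M$, because $c\in L[x]$.

The transitive collapse $\bar Z$ of $\bigcup_nZ_n$ fixes $\RR$, $\dot r$ and all the $p_s$, and $x$ is generic over $\bar Z$ for the image of $\QQ$. That forcing adds no subsets of $\RR$, so $g$ is generic over $\bar Z[x]$. Hence $\varphi(x,r)$ holds in $\bar Z[x][g]$, and so in $M[c]$.

(2) Let $A$ be a class of double successors, generic over $\langle L[G],G\rangle$ for the forcing whose conditions are initial segments lying in $L$. Then $G$ is generic over $\langle L,A\rangle$, and $L[G]$ is an extension of $M_A=L[G\restr A]$ by the part of $\PP$ outside $A$. A double successor $\kappa$ belongs to $A$ just in case $M_A$ contains an $L$-generic filter for $\Add(\kappa,1)^L$. Indeed, the factor below $\kappa$ has size less than $\kappa$ and cannot add one, while the factor above $\kappa$ adds no subsets of $\kappa$. So $A$ is definable in $M_A$. There are continuum many choices of $A$, and they give continuum many distinct transitive models $M_A$. A single oracle computes presentations of only countably many of them.
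\end{proof}

\section{Copying the union of a chain}\label{Section.Chains}

In Theorem~\ref{Theorem.Delta2} the chain was known to $X'$ and was $\Sigma_1$-elementary. We now trade more jumps for more elementarity. The right notion of elementarity is given by back-and-forth types.

Fix a computable relational language. For a tuple $\bar a$ of length $k$ in a structure $\A$, let $t_0(\A,\bar a)$ record $k$, the equalities among the entries of $\bar a$, and the truth values of the first $k$ relations on those entries. For $\gamma>0$ let
$$t_\gamma(\A,\bar a)=\bigl\{(\delta,t_\delta(\A,\bar a\bar c)) : \delta<\gamma,\ \bar c\in\A^{<\omega}\bigr\}.$$
We write $(\A,\bar a)\equiv_\gamma(\B,\bar b)$ when these \emph{types of rank $\gamma$} are equal. For $\gamma>0$ this says that, for each $\delta<\gamma$, every extension of either tuple is $\equiv_\delta$ to some extension of the other. The relation $\equiv_\gamma$ implies $\equiv_\delta$ for $\delta<\gamma$, and it is preserved when the same positions are deleted from both tuples.

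For a substructure $\A\subseteq\B$, write $\A\prec_\beta\B$ if $(\A,\bar a)\equiv_\beta(\B,\bar a)$ for all $\bar a$ in $\A$. Induction on the rank gives a Tarski--Vaught test: $\A\prec_\beta\B$ if and only if for every $\delta<\beta$,
\begin{equation}\tag{$*_\delta$}
\forall\bar a\in\A\ \ \forall\bar c\in\B\ \ \exists\bar d\in\A\quad(\B,\bar a\bar c)\equiv_\delta(\B,\bar a\bar d).
\end{equation}

Let us recall the metatheorem of Ash \cite{Ash86}, in the form of \cite[Chapter 14]{AK00}, relativized to an oracle $X$. Let $\alpha$ be a computable ordinal. An \emph{$\alpha$-system} consists of
\begin{itemize}
\item $X$-c.e.\ sets $L$ of labels and $U$ of instructions;
\item an $X$-c.e.\ tree $P$ of finite alternating sequences $\ell_0u_1\ell_1u_2\ell_2\cdots$, all beginning with the same label $\ell_0$;
\item an $X$-computable assignment of a finite set $E(\ell)$ to each label;
\item uniformly $X$-c.e.\ preorders $\leq_\gamma$ on $L$, for $\gamma<\alpha$.
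\end{itemize}
It is required that $\leq_\gamma$ implies $\leq_\delta$ for $\delta<\gamma$, that $\ell\leq_0\ell'$ implies $E(\ell)\subseteq E(\ell')$, and that the following holds.
\begin{itemize}
\item[(A)] If $\sigma u\in P$, where $\sigma$ ends in the label $\ell^0$, and $\ell^0\leq_{\gamma_0}\ell^1\leq_{\gamma_1}\cdots\leq_{\gamma_{m-1}}\ell^m$ with $\alpha>\gamma_0>\cdots>\gamma_m$, then there is $\ell^*$ such that $\sigma u\ell^*\in P$ and $\ell^j\leq_{\gamma_j}\ell^*$ for all $j\leq m$.
\end{itemize}
An \emph{instruction function} $q$ assigns to each $\sigma\in P$ ending in a label an instruction with $\sigma q(\sigma)\in P$. A \emph{run} is an infinite path through $P$ whose instructions are those given by $q$. Ash's theorem states that if $q$ is $\Delta^0_\alpha(X)$, then there is a run for which $\bigcup_kE(\ell_k)$ is $X$-c.e. For infinite $\alpha$, being $\Delta^0_\alpha(X)$ means being computable from $X^{(\alpha)}$.

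Say that a family of nonempty structures $\langle\K_i : i\in I\rangle$ is \emph{$\beta$-friendly in $X$} if $I$ is $X$-c.e., the structures are uniformly $X$-computable, and the relations $(\K_i,\bar b)\equiv_\gamma(\K_j,\bar c)$ are $X$-c.e.\ uniformly in $i$, $j$ and $\gamma\leq\beta$.

\begin{lemma}\label{Lemma.Chain}
Let $\beta$ be an infinite computable ordinal, and let $\langle\K_i:i\in I\rangle$ be $\beta$-friendly in $X$. Let $\B$ be a structure on $\omega$ that is the union of a chain $\A_0\prec_\beta\A_1\prec_\beta\cdots$ with $k\in\A_{k+1}$ for all $k$. Suppose that $X^{(\beta+1)}$ uniformly computes the domains of the $\A_k$, and that given $k$ and $\bar a\in\A_k$ it finds $i$ and $\bar b$ with $(\A_k,\bar a)\equiv_{\beta+1}(\K_i,\bar b)$. Then $X$ computes a presentation of $\B$.
\end{lemma}

\begin{proof}
We define a $(\beta+1)$-system. A label is a pair $\ell=(\K_i,\bar b)$ with $\bar b$ injective, and $|\ell|$ denotes the length of $\bar b$. An \emph{extension} of $\ell$ is a label in the same structure whose tuple extends $\bar b$. Let $E(\ell)$ be $t_0(\ell)$, written as a set of atomic and negated atomic sentences about the numbers below $|\ell|$. For $\gamma\leq\beta$, put $\ell\leq_\gamma\ell'$ if $|\ell|\leq|\ell'|$ and $\ell\equiv_\gamma\ell'\restr|\ell|$.

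An instruction is a triple $(\K_i,\bar b,d)$, where $(\K_i,\bar b)$ is a label and $d\in\K_i$. Fix a label $\ell_0$ with the empty tuple such that $\ell_0\equiv_\beta(\A_0,\emptyset)$. A sequence starting with $\ell_0$ belongs to $P$ if each instruction $u_{k+1}=(\K_i,\bar b,d)$ in it satisfies $(\K_i,\bar b)\equiv_\beta\ell_k$, and the label $\ell_{k+1}$, if present, is an extension of $(\K_i,\bar b)$ in which $d$ occurs.

Only (A) needs checking. We claim that whenever $\ell^0\leq_{\gamma_0}\cdots\leq_{\gamma_{m-1}}\ell^m$ and $\gamma_0>\cdots>\gamma_m$, there is an extension $\ell$ of $\ell^0$ with $\ell^j\leq_{\gamma_j}\ell$ for all $j\leq m$. This is trivial for $m=0$. For $m>0$, induction gives an extension $\ell'$ of $\ell^1$ that works for all $j\geq1$. Since $\ell^0\equiv_{\gamma_0}\ell'\restr|\ell^0|$ and $\gamma_1<\gamma_0$, some extension $\ell$ of $\ell^0$ has $\ell\equiv_{\gamma_1}\ell'$. This $\ell$ is as claimed. Now suppose that $u=(\K_i,\bar b,d)$ in the situation of (A). Since $(\K_i,\bar b)\equiv_\beta\ell^0$, we may apply the claim with $(\K_i,\bar b)$ in place of $\ell^0$. Appending $d$ to the resulting label, if it does not already occur, gives $\ell^*$.

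We next describe the instruction function, using the oracle $X^{(\beta+1)}$. Along a sequence that has followed its instructions, it maintains tuples $\bar a_k\in\A_k$ with $(\A_k,\bar a_k)\equiv_\beta\ell_k$, starting from the empty tuple. Given $\bar a_k$, it appends the element $k$ of $\B$ and finds $\K_i$, $\bar b$ and $d$ with
$$(\A_{k+1},\bar a_k\,k)\equiv_{\beta+1}(\K_i,\bar b\,d).$$
It then issues the instruction $(\K_i,\bar b,d)$, which is legal because $\A_k\prec_\beta\A_{k+1}$. If the next label is $\ell_{k+1}=(\K_i,\bar b\bar e)$, there is some $\bar c\in\A_{k+1}$ with
$$(\A_{k+1},\bar a_k\,k\,\bar c)\equiv_\beta(\K_i,\bar b\,d\,\bar e).$$
The oracle can find one, by translating each candidate into the friendly family and making the comparison there. Put $\bar a_{k+1}=\bar a_k\bar c$. Then $(\A_{k+1},\bar a_{k+1})\equiv_\beta\ell_{k+1}$, and $k$ occurs in $\bar a_{k+1}$ because $d$ occurs in $\bar b\bar e$. On a sequence that has not followed its instructions, the function simply repeats the last label together with the least element of its structure.

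Take a run as in Ash's theorem. The union of the associated tuples $\bar a_k$ is a bijection from $\omega$ to $\B$, and $\bigcup_kE(\ell_k)$ is the complete atomic diagram of the induced presentation. This diagram is $X$-c.e., and therefore $X$-computable.
\end{proof}

\section{The atomic diagram of a reflective model knows a great deal}\label{Section.Reflective}

Throughout this section $N$ is a countable $\omega$-model of $\ZF^-$. Every computable ordinal lies in the well-founded part of $N$, and $N$ has the true finite sequences of its elements. So by induction on a computable $\gamma$, the model is correct about the relation $\equiv_\gamma$ between structures that belong to it. We begin by finding a friendly family.

\begin{lemma}\label{Lemma.Friendly}
Let $\beta$ be a computable ordinal. Let $X$ be the $\Delta_0$-diagram of a presentation of $N$ or, if $N\models\ZF$, merely its atomic diagram. There is a family $\langle\K_i:i\in I\rangle$, $\beta$-friendly in $X$, such that for every nonempty structure $\A\in N$ and every $\bar a\in\A$ we can find $i$ and $\bar b$ with $(\A,\bar a)\equiv_{\beta+1}(\K_i,\bar b)$, using a fixed finite jump of $X$.
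\end{lemma}

\begin{proof}
If $X$ is the $\Delta_0$-diagram, take the family of all nonempty structures in $N$. Being such a structure is $\Delta_1$, and so are the relations $\equiv_\gamma$, which are defined by a recursion on sets.

Suppose now that $N\models\ZF$ and that $X$ is the atomic diagram. By induction on $\gamma$, using the power set axiom, the types of rank $\gamma$ form a set in $N$. By collection there is a set $I\in N$ of nonempty structures realizing every type of rank $\beta+1$ that is realized in any nonempty structure in $N$. We take $I$ as our family. The relation $\equiv_{\beta+1}$ is definable in $N$, so a fixed finite jump of $X$ can search for $i$ and $\bar b$.

For friendliness we unwrap Kuratowski pairs, as in \cite[Section 4]{HMW}. Any binary relation $Q\in N$ is $X$-c.e. Indeed, for $x\neq y$ we have $(x,y)\in Q$ if and only if there are $z\in Q$ and distinct $u,v\in z$ with $x\in u$ and $x,y\in v$. The diagonal is handled by the parameter $\{x:(x,x)\in Q\}$.

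Let $B\in N$ include $\omega$, $I$ and the domains of the members of $I$. Apply the preceding observation to the successor relation on $\omega$, and to the two relations that link a nonempty sequence in $B^{<\omega}$ to its last entry and to the sequence with that entry removed. It follows that $X$ can find the element of $N$ representing a given natural number, or a given finite sequence from $B$. So $X$ decides membership in any fixed set $R\in N$ of such sequences. The domains and relations of the members of $I$ can be coded by one such set. So can the relations $\equiv_\gamma$ between them for $\gamma\leq\beta$, with $\gamma$ given by its number in a fixed computable well-order.
\end{proof}

The next theorem is the core of the paper. A structure $\B$ defined over $N$ may be several jumps away from $X$. But $\alpha+\omega^\xi=\omega^\xi$ for $\alpha<\omega^\xi$, so at level $\omega^\xi$ this delay costs nothing. Moreover, because the approximating substructures are elements of $N$, a single universal quantifier at that level certifies one of them.

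\begin{theorem}\label{Theorem.Transfer}
Let $N$ and $X$ be as in Lemma~\ref{Lemma.Friendly}, and let $\beta=\omega^\xi$ for a computable ordinal $\xi\geq1$. Let $\B$ be a structure with the same domain as the presentation, whose atomic diagram is computable from $X^{(\alpha)}$ for some $\alpha<\beta$. Suppose that every set in $N$ is included in the domain of some structure $\A\in N$ with $\A\prec_\beta\B$. Then $X$ computes a presentation of $\B$.
\end{theorem}

\begin{proof}
By effective transfinite recursion, the relation $\equiv_\delta$ between tuples of $\B$ is computable from $X^{(\alpha+2\cdot\delta+1)}$, uniformly in $\delta<\beta$. A successor step adds two quantifiers, and a limit step adds one. Given an element $\A$ of $N$, finitely many further jumps decide whether it is a substructure of $\B$ and whether it satisfies $(*_\delta)$. Since $\alpha+2\cdot\delta+n<\beta$ for all finite $n$, the oracle $X^{(\beta)}$ decides these questions uniformly in $\A$ and $\delta$. Consequently
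$$\{\A\in N : \A\prec_\beta\B\}$$
is co-c.e.\ in $X^{(\beta)}$, and so is computable from $X^{(\beta+1)}$.

By searching through this set, $X^{(\beta+1)}$ computes a sequence of nonempty structures $\A_k\in N$ with $\A_k\prec_\beta\B$, such that $\A_{k+1}$ includes $\A_k$ and contains the $k$th element of the presentation. Then $\A_k\prec_\beta\A_{k+1}$, and the union of the chain is $\B$. Lemma~\ref{Lemma.Friendly} supplies the remaining hypotheses of Lemma~\ref{Lemma.Chain}.
\end{proof}

For $\beta=\omega$, the hypothesis follows from ordinary first-order reflection, provided that the reflecting sets contain all the types of finite rank.

\begin{definition}
An $\omega$-model $N$ of $\ZF^-$ in which $V_{\omega+\omega}$ exists is \emph{reflective} if every set in $N$ is included in some $A\in N$ such that $V_{\omega+\omega}^N\subseteq A$ and $\langle A,\in^N\rangle\prec N$.
\end{definition}

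The models in Main Theorem~\ref{Main.Collapse} are reflective. Say that a structure $\B=\langle N,R_0,R_1,\dots\rangle$ is \emph{definable in $N$} if a single formula with parameters defines $R_e(\bar a)$ as a relation between $e$ and the finite sequence $\bar a$.

\begin{theorem}\label{Theorem.Definable}
Let $N$ be countable and reflective, and let $\B$ be definable in $N$. The $\Delta_0$-diagram of any presentation of $N$ computes a presentation of $\B$. If $N\models\ZF$, the atomic diagram suffices.
\end{theorem}

\begin{proof}
The diagram of $\B$ is computable from a finite jump of the oracle, so we may apply Theorem~\ref{Theorem.Transfer} with $\beta=\omega$ once we have verified its last hypothesis.

For each standard $n$, the definition of $t_n(\B,\bar a)$ can be carried out in $N$, by a formula depending on $n$. The reason is that the possible types of rank less than $n$ all lie in $V_{\omega+m}$ for some finite $m$, so that $t_n(\B,\bar a)$ exists by separation and belongs to $V_{\omega+\omega}$. By induction on $n$, two tuples receive the same type in $N$ exactly when they are $\equiv_n$ in $\B$.

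Given a set in $N$, take $A\prec N$ as in the definition, including that set and containing the parameters that define $\B$. The restriction $\A$ of $\B$ to $A$ belongs to $N$ by separation. Let $\bar a\in A$ and $\bar c\in N$, and let $\tau$ be the type $t_n(\B,\bar a\bar c)$ as computed in $N$. Then $\tau\in V^N_{\omega+\omega}\subseteq A$. By elementarity there is $\bar d\in A$ for which $\bar a\bar d$ has type $\tau$. Thus $(*_n)$ holds for all $n$, and $\A\prec_\omega\B$.
\end{proof}

The expansion of $N$ by a relation for each $\Sigma_n$ formula is definable in $N$, by means of the $\Sigma_n$ satisfaction predicate. So is its expansion by a definable inner model $W$ together with the $\Sigma_n$ satisfaction relation of $W$. From a presentation of the latter we can extract a presentation of $W$ with its $\Sigma_n$-diagram. This proves Main Theorem~\ref{Main.Collapse}(1).

The full elementary diagram is $\omega$ jumps away, and to absorb this delay we move to level $\omega^2$.

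\begin{theorem}\label{Theorem.Elementary}
Let $N=V_\kappa^H$, where $\kappa$ is inaccessible in the countable transitive model $H\models\ZFC^-$ and $N\in H$. The atomic diagram of any presentation of $N$ computes the elementary diagram of some presentation of $N$.
\end{theorem}

\begin{proof}
Let $\B$ be the expansion of $N$ by a relation for each first-order formula. Then $\B\in H$, and in any presentation its diagram is computable from the $\omega$th jump of the atomic diagram. Put $\beta=\omega^2$ and work in $H$, which computes types correctly. There are fewer than $\kappa$ types of rank less than $\beta$. For each tuple $\bar a$, and each such type realized by an extension $\bar a\bar c$ in $\B$, choose one witness $\bar c$. As $\kappa$ is inaccessible, there are unboundedly many $\theta<\kappa$ for which $V_\theta$ is closed under these choices. For such $\theta$, the restriction of $\B$ to $V_\theta$ belongs to $N$ and satisfies $(*_\delta)$ for all $\delta<\beta$. Now apply Theorem~\ref{Theorem.Transfer}.
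\end{proof}

This is Main Theorem~\ref{Main.Collapse}(3). For these models, then, everything that \cite{HMW} computes from the elementary diagram can be computed up to isomorphism from the atomic diagram. This includes a list of the elementary diagrams of all the grounds, and the elementary diagram of an extension by any definable pretame class forcing.

\section{Fixed points of the jump}\label{Section.Jump}

The \emph{jump} $\A'$ of a structure $\A$ is its expansion by the relations defined by the computable infinitary $\Sigma_1$ formulas, listed effectively. The jump inversion theorem of Soskova and Soskov \cite{SS09} and Montalb\'an \cite{Mon09} states that
$$\Sp(\A')=\{\mathbf d':\mathbf d\in\Sp(\A)\}.$$
Call $\A$ a \emph{fixed point of the jump} if $\Sp(\A')=\Sp(\A)$. Every presentation of such a structure computes the Turing jump of another presentation. The \emph{L\'evy signature} of \cite{HMW} has a relation for each $\Delta_0$ formula, so its atomic diagram is the $\Delta_0$-diagram.

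\begin{corollary}\label{Corollary.Fixed}
Every countable reflective model is a fixed point of the jump in the L\'evy signature. If it satisfies $\ZF$, then it is also a fixed point in the signature $\{\in\}$.
\end{corollary}

\begin{proof}
An $\omega$-model is correct about c.e.\ sets, finite sequences and $\Delta_0$ satisfaction. Hence in either signature the jump $N'$ is definable in $N$, and Theorem~\ref{Theorem.Definable} gives $\Sp(N)\subseteq\Sp(N')$. The other inclusion holds because $N'$ expands $N$.
\end{proof}

This completes the proof of Main Theorem~\ref{Main.Collapse}. Reflective models require very little set theory.

\begin{theorem}\label{Theorem.PowerSets}
The theory $\ZFC^-$ together with the existence of $V_{\omega+\omega+1}$ proves that some countable transitive set, in the L\'evy signature, is a fixed point of the jump.
\end{theorem}

\begin{proof}
Let $\mu=|V_{\omega+\omega}|$. Every element of $H_{\mu^+}$ is coded by a subset of $V_{\omega+\omega}$, so $H_{\mu^+}$ is a set, and it satisfies $\ZFC^-$. Let
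$$\mathcal R=\{A : V_{\omega+\omega}\subseteq A\prec H_{\mu^+}\text{ and }|A|=\mu\}.$$
Then $\mathcal R\subseteq H_{\mu^+}$, and by the L\"owenheim--Skolem theorem every element of $H_{\mu^+}$ is included in a member of $\mathcal R$. Let $N$ be the transitive collapse of a countable elementary substructure of $\langle H_{\mu^+},\in,\mathcal R\rangle$. The inclusion property transfers to $N$. So does each instance of the first-order Tarski--Vaught criterion for the members of $\mathcal R$. Hence $N$ is reflective, and Corollary~\ref{Corollary.Fixed} applies. Its proof in the L\'evy signature concerns only countable objects and makes no further use of power sets.
\end{proof}

By Montalb\'an's lower bound, $\omega+1$ iterations cannot be replaced by finitely many. We next show that some reflection is needed even in models of $\ZF$. The argument uses generic presentations, in the manner of \cite{AKMS}, and it applies for instance to the minimal transitive model.

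\begin{theorem}\label{Theorem.Pointwise}
Let $N$ be a pointwise definable $\omega$-model of $\ZF$. There is a presentation of $N$ whose $\Delta_0$-diagram does not compute the $\Sigma_1$-diagram of any presentation of $N$.
\end{theorem}

\begin{proof}
The bijections $g:\omega\to N$ form a Polish space, with basic open sets $[\bar c]$ given by finite injective sequences. Let $X_g$ be the $\Delta_0$-diagram of the presentation induced by $g$, and suppose that each $X_g$ computes the $\Sigma_1$-diagram of a presentation of $N$. The set of $g$ for which a given program does so is analytic. By the Baire category theorem, some program does so on a comeager subset of some $[\bar c]$.

Fix $n\geq1$ and let $\sigma$ be a $\Sigma_{n+1}$ sentence. On that comeager set, the assertion that the output satisfies $\sigma$ is a $\Sigma^0_n$ property of $X_g$, with index computable from $\sigma$. Thus $N\models\sigma$ if and only if this property holds on a nonmeager subset of $[\bar c]$.

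Now consider the relation ``the $i$th $\Sigma^0_n$ property holds on a nonmeager subset of $[\bar d]$.'' It is $\Sigma_n$-definable in $N$ without parameters, by induction on $n$. For $n=1$ it says that finitely many $\Delta_0$ facts about some extension of $\bar d$ witness the property. For $n+1$ it says that one of an effective list of $\Sigma^0_n$ properties is meager in $[\bar e]$, for some extension $\bar e$ of $\bar d$.

Choose $n$ so large that $\bar c$ has a $\Sigma_n$ definition. Then the set of $\Sigma_{n+1}$ sentences true in $N$ is $\Sigma_n$-definable in $N$ without parameters. The diagonal lemma now gives a $\Pi_n$ sentence equivalent to its own negation.
\end{proof}

Two gaps remain.

\begin{question}
Does the existence of an $\omega$-model of higher-order arithmetic already imply that the jump has a fixed point? Which transitive models of $\ZFC$ other than the reflective ones are fixed points?
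\end{question}

\section{The generic multiverse and non-functoriality}\label{Section.Multiverse}

Call a model $N$ of $\ZFC$ a \emph{segment} of $H$ if $H$ is a countable transitive model of $\ZFC^-$ and $N=V_\kappa^H\in H$ for some $\kappa$. Every subset in $H$ of an element of $N$ then belongs to $N$, so $N$-generic filters are $H$-generic. Let $\mathbb C\in H$ be the poset of finite injective sequences from $N$. A generic for $\mathbb C$ is a bijection $e:\omega\to N$, and we write $N^e$ for the induced presentation.

Every presentation of a model computes generic filters, but the filters depend on the presentation. For segments we can say exactly which members of the generic multiverse are computed by all presentations. The use of mutually generic presentations follows \cite{KMS16}.

\begin{theorem}\label{Theorem.Multiverse}
Let $N$ be a segment of $H$, and let $K$ belong to the generic multiverse of $N$. The following are equivalent.
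\begin{enumerate}
\item The $\Delta_0$-diagram of every presentation of $N$ computes the $\Delta_0$-diagram of a presentation of $K$.
\item $K$ is a ground of $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Main Theorem~\ref{Main.Grounds} gives $(2)\Rightarrow(1)$. Assume (1), and let $e_0$ and $e_1$ be mutually $H$-generic for $\mathbb C$. Each $H[e_i]$ contains a presentation of $K$, and hence its transitive collapse $K$. By mutual genericity, $K\in H[e_0]\cap H[e_1]=H$. Since $K$ and $N$ have the same ordinals, $K\subseteq N$.

By Usuba's theorem on the downward directedness of grounds \cite{Usu17}, $K$ is a forcing extension of some ground $W$ of $N$. Thus $K$ is a model of $\ZFC$ between $W$ and the forcing extension $N$ of $W$. By the intermediate model theorem \cite[Chapter 15]{Jec03}, it is a ground of $N$.
\end{proof}

So nontrivial set forcing over a segment strictly increases the difficulty of presenting it.

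Hamkins, Miller and Williams showed, with an argument of Schlicht, that no Borel function chooses generic filters in an isomorphism-invariant way. Their counterexample uses a specially designed forcing notion and needs only the consistency of $\ZF$. We assume more, namely a \emph{worldly} cardinal, that is, some $\kappa$ with $V_\kappa\models\ZFC$. In return we reach the co-analytic level and handle every \emph{atomless} forcing notion, one in which each condition has two incompatible extensions. Main Theorem~\ref{Main.Functor} is an immediate consequence.

\begin{theorem}\label{Theorem.Coanalytic}
Suppose that there is a worldly cardinal, and let $R$ be an analytic or co-analytic relation on reals. There is a countable transitive model $N$ of $\ZFC$ such that the following holds for every atomless $\PP\in N$. If $R$ relates each presentation of $\langle N,\in,\PP\rangle$ to at least one real, and relates it only to copies of $N$-generic filters on $\PP$, then these filters generate uncountably many non-isomorphic extensions of $N$.
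\end{theorem}

\begin{proof}
Let $\kappa$ be worldly. Let $H$ be the transitive collapse of a countable elementary substructure of $H_{\kappa^+}$ containing $V_\kappa$ and a code for $R$, and let $N$ be the image of $V_\kappa$. Then $N$ is a segment of $H$.

Given $\PP$, let $\mathcal G$ be the set of filters $G$ such that $R(N^e,e^{-1}[G])$ holds for some bijection $e:\omega\to N$, where $N^e$ now includes a constant for $\PP$. The extensions $N[G]$ are countable and transitive, so it suffices to show that $\mathcal G$ is uncountable.

Suppose that it is countable. Choose $e$ generic for $\mathbb C$ over all the models $H[G]$ with $G\in\mathcal G$. By hypothesis $R(N^e,e^{-1}[G])$ holds for some $G\in\mathcal G$. By Mostowski absoluteness it holds in $H[G][e]$, and so it is forced over $H$ by some condition $(p,q)\in\PP\times\mathbb C$.

Let $G^*$ be any $H$-generic filter containing $p$, and let $e^*$ extend $q$ and be generic over $H[G^*]$. Then $R(N^{e^*},(e^*)^{-1}[G^*])$ holds in $H[G^*][e^*]$, and by absoluteness it is true. Hence $G^*\in\mathcal G$. But $\PP$ is atomless, so there are continuum many such $G^*$, a contradiction.
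\end{proof}

As observed in \cite{HMW}, an isomorphism-invariant choice of complexity $\Delta^1_2$ exists if $V=L$. We have not determined whether the worldly cardinal can be avoided.

\begin{question}
Does the consistency of $\ZFC$ alone rule out a co-analytic isomorphism-invariant choice of Cohen extensions?
\end{question}

\end{document}
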